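\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{axiom}{Axiom of Full Reflection at $\kappa$}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}

\title[Exact strength of Full Reflection]{The Exact Strength of Full Reflection at Indescribable and Larger Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that under GCH one class forcing gives Full Reflection at every regular cardinal and preserves all $\Pi^m_n$-indescribable ($m\ge2$), measurable, strong, supercompact, extendible and huge cardinals. We also compute the strength of the axiom at a $\Pi^1_n$-indescribable cardinal. For $n=1$ a weakly compact cardinal suffices. For $n\geq 2$ strictly more is needed, namely indescribability for nonmonotone inductive definitions.
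\end{abstract}
\maketitle

\section{Introduction}

Jech and Shelah [JS93] found the strength of Full Reflection up to the greatly Mahlo cardinals. When the axiom is required everywhere, an $\eta$-Mahlo cardinal $\ka$, for $\eta\le\ka^+$, corresponds to a $\Pi^1_\eta$-indescribable one. Jech and Witzany [JW94] obtained the axiom at a measurable cardinal from a repeat point, and noted a class version over $L[\vec{\mathcal U}]$. Gitik and Witzany [GW96] removed the repeat point. They showed under GCH that if $\ka$ is measurable, of Mitchell order $\ka^{++}$, $n$-strong, strong, $\ka^{+n}$-supercompact or supercompact, then the axiom can be forced up to $\ka$ while $\ka$ keeps that property.

The forcing of [GW96] is built for one cardinal from a chosen embedding, and the interval between greatly Mahlo and measurable is not covered by these results. We give a forcing that depends on no embedding, and we find the levels of indescribability at which the axiom raises consistency strength.

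We recall the definitions. For a subset $S$ of a regular uncountable $\ka$, let $\Tr(S)$ be the set of $\al<\ka$ in which $S\cap\al$ is stationary. For stationary $S,T$ write $S<T$ if $T\setminus\Tr(S)$ is nonstationary. This is a well-founded partial order [J84]. The \emph{order} $o(S)$ of a stationary $S\subseteq\Reg(\ka)$ is its rank among the stationary subsets of $\Reg(\ka)$. Nonstationary differences are ignored, and $o(S)=-1$ if $S\cap\Sing(\ka)$ is stationary. ``Almost all'' refers to the club filter.

\begin{axiom}
If $S\subseteq\ka$ and $T\subseteq\Reg(\ka)$ are stationary and $o(S)<o(T)$, then $S<T$.
\end{axiom}

\begin{theorem}
Assume GCH. There is a definable class forcing $P$ which preserves cofinalities and GCH and forces Full Reflection at every regular uncountable cardinal. It preserves each of the following properties of every cardinal $\ka$:
\begin{enumerate}
\item[(i)] $\ka$ is $\Pi^m_n$-indescribable, where $m\ge2$ and $n\ge1$;
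\item[(ii)] $\ka$ is measurable, of Mitchell order at least $\xi$;
\item[(iii)] $\ka$ is $n$-strong, or strong;
\item[(iv)] $\ka$ is $\la$-supercompact for a given regular $\la$, or supercompact;
\item[(v)] $\ka$ is extendible;
\item[(vi)] $\ka$ is $n$-huge;
\item[(vii)] $\ka$ is the critical point of an elementary $j:V_\ga\to V_\ga$, $\ga$ a limit ordinal.
\end{enumerate}
\end{theorem}

This leaves the $\Pi^1_n$-indescribable cardinals. At the first level it matters whether the axiom is also required below $\ka$.

\begin{theorem}
If $\ka$ is weakly compact, then in some generic extension $\ka$ is weakly compact and Full Reflection holds at $\ka$.
\end{theorem}

The lower bound in [JS93] is proved by induction on the cardinal and uses the axiom below $\ka$. Theorem 2 shows that this cannot be avoided: the axiom at a single $n$-Mahlo or greatly Mahlo cardinal needs only a weakly compact cardinal.

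For the remaining cases we use inductive definitions that need not be monotone, as in Richter and Aczel [RA74]. Let $\theta(z)$ be a $\Pi_1$ formula with one extra constant and one extra predicate. For inaccessible $\al$ it defines an \emph{operator}
\[
\Gamma_\al(X)=\{z\in H_{\al^+}:(H_{\al^+},\in,V_\al,X)\models\theta(z)\}.
\]
Put $J^0_\al=\emptyset$ and $J^{\xi+1}_\al=J^\xi_\al\cup\Gamma_\al(J^\xi_\al)$, take unions at limits, and let $J_\al$ be the final value.

A relation $\rho_\al(z)$ on $H_{\al^+}$, given for all inaccessible $\al$, is $\Pi^*_1$ if it has the form $(k,z)\in J_\al$ for a fixed $\theta$ and a fixed $k<\omega$. If $\rho$ is $\Pi^*_n$, then $\exists y\,\rho$ is $\Sigma^*_{n+1}$ and $\forall y\,\neg\rho$ is $\Pi^*_{n+1}$, where $y$ ranges over $H_{\al^+}$. An inaccessible $\ka$ is \emph{$\Pi^*_n$-indescribable} if for every $\Pi^*_n$ relation $\rho$ and every $A\subseteq V_\ka$ with $\rho_\ka(A)$, some inaccessible $\al<\ka$ satisfies $\rho_\al(A\cap V_\al)$.

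We shall see that these properties are strictly stronger than being $\Pi^1_k$-indescribable for all $k$, and strictly weaker than being $\Pi^2_1$-indescribable.

\begin{theorem}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If GCH holds and $\ka$ is $\Pi^*_n$-indescribable, then $P$ forces that $\ka$ is $\Pi^1_n$-indescribable.
\item[(b)] Let $\ka$ be $\Pi^1_n$-indescribable and let Full Reflection hold at $\ka$. If $n=1$, assume it also at all inaccessibles below $\ka$. Then $\ka$ is $\Pi^*_n$-indescribable in $L$.
\end{enumerate}
\end{theorem}

We obtain the following equiconsistencies. Each entry is a degree of indescribability.
\[
\begin{array}{l|c|c}
\ka\text{ is} & \text{with the axiom at }\ka & \text{with the axiom everywhere}\\ \hline
\Pi^1_1 & \Pi^1_1 & \Pi^*_1\\
\Pi^1_n,\ n\ge2 & \Pi^*_n & \Pi^*_n\\
\Pi^m_n,\ m\ge2 & \Pi^m_n & \Pi^m_n
\end{array}
\]
Strongly compact and Woodin cardinals are not treated here.

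\section{Proof of Theorem 1}

As in [GW96], we build a hierarchy of filters until it stops and shoot clubs through the sets that lie in all of them. The filters are generated by reflected statements, an idea of [JS93]. Standard facts on Easton iterations and on lifting embeddings are in [C10].

A forcing is $\mu$-\emph{closed} if descending sequences of length $\le\mu$ have lower bounds. A formula of finite order \emph{holds at} $\al$ if it is true in $V_\al$.

We first define the forcing at one cardinal. Let $\ka$ be inaccessible in a model $W$, and let $R$ be the set of inaccessibles below $\ka$. Thus $R$ agrees with $\Reg(\ka)$ on a club.

A \emph{stem} is a function of size $<\ka$ whose values are nonempty closed bounded subsets of $\ka$. We extend a stem by enlarging its domain and end-extending its values. Two stems \emph{clash} if at some common coordinate neither value end-extends the other. A clash persists under extension. The following notions are defined by simultaneous recursion.
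\begin{itemize}
\item A \emph{code} is a triple $c=(i,b_c,x_c)$, where $i<\ka^+$, $b_c$ is a small set of codes, and $x_c\subseteq R\times Q(b_c)$.
\item A set $I$ of codes is \emph{closed} if $b_c\subseteq I$ for all $c\in I$. It is \emph{small} if it is closed and $|I|\le\ka$.
\item For closed $I$, $Q(I)$ is the set of stems $p$ with $\dom p\subseteq I$ such that
\begin{equation}
\text{if $c\in\dom p$, $\al\in p(c)$ and $(\al,r)\in x_c$, then $p$ clashes with $r$.}
\end{equation}
\end{itemize}

We regard $x_c$ as a $Q(b_c)$-name for a set $X_c\subseteq R$. If two conditions do not clash, their coordinatewise union is their greatest lower bound. So (1) says that $p\res b_c$ forces $p(c)\cap X_c=\emptyset$. Successor ordinals can be added on top of any coordinate. Hence a generic filter yields clubs $C_c$ disjoint from $X_c$, and it consists of the conditions whose values are initial segments of these clubs.

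Let $I_0\subseteq H_{\ka^+}$ be the set of all codes. A permutation $\pi$ of $I_0$ acts on stems by renaming coordinates. It is an \emph{automorphism} if $b_{\pi c}=\pi[b_c]$ and $x_{\pi c}=\pi[x_c]$ for all $c$. A closed set is \emph{invariant} if all automorphisms preserve it.

\begin{lemma}
Let $I$ be closed and let $a\subseteq I$ be small.
\begin{enumerate}
\item[(a)] $Q(I)$ is $\ka^+$-c.c. If $J\subseteq I$ is closed, then $Q(J)$ is a complete suborder of $Q(I)$, with projection $p\mapsto p\res J$.
\item[(b)] For $\mu<\ka$ call $p$ \emph{$\mu$-high} if all its values have maximum above $\mu$. The $\mu$-high conditions are dense, and a directed set of at most $\mu$ of them has a greatest lower bound. So $Q(I)$ adds no sequences of length $<\ka$.
\item[(c)] A stationary subset of $\ka\setminus R$ in the extension by $Q(a)$ stays stationary in the extension by $Q(I)$.
\item[(d)] Let $I$ be invariant and let $\dot z$ be a $Q(a)$-name. If $p$ forces a statement $\chi(\dot z)$ in $Q(I)$, then so does $p\res a$. In particular the empty condition decides all statements with parameters in $W$.
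\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chain condition follows from the $\Delta$-system lemma. Requirement (1) at $c$ involves only the coordinates in $b_c\cup\{c\}$, so $p\res J\in Q(J)$. No extension of $p\res J$ in $Q(J)$ clashes with $p$.

(b) Take coordinatewise unions and add their suprema. A new supremum is above $\mu$ and has cofinality at most $\mu$, so it is not in $R$.

(c) By Fodor's lemma we may assume that the set consists of ordinals of one cofinality $\mu$. By (b) the quotient forcing has a dense $\mu$-closed subset. Such a forcing preserves stationary sets of cofinality $\mu$ in an inaccessible cardinal.

(d) Suppose that $q\le p\res a$ forces $\neg\chi(\dot z)$. Take a small $d\supseteq a\cup\dom p\cup\dom q$. For each pair $(b,x)$ choose a permutation $\tau_{b,x}$ of $\ka^+$ with two properties. It fixes $i$ if $(i,b,x)\in a$. It moves $i$ to an ordinal that is not the first entry of any code in $d$ if $(i,b,x)\in d\setminus a$. The recursion
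\[
\pi(i,b,x)=(\tau_{b,x}(i),\pi[b],\pi[x])
\]
defines an automorphism which fixes $a$ pointwise and moves $d\setminus a$ off $d$. Then $\pi p$ forces $\chi(\dot z)$ and does not clash with $q$, a contradiction. For $a=\emptyset$ this argument shows that $Q(I)$ is weakly homogeneous.
\end{proof}

Let $H$ be $Q(I_0)$-generic over $W$, and write $W_I=W[H\cap Q(I)]$. Every subset of $V_\ka$ in $W_I$ lies in $W_b$ for some small $b\subseteq I$.

For inaccessible $\al$ let $\HH_\al=(H_{\al^+},\in,V_\al,\mathrm{St}_\al)$, where $\mathrm{St}_\al$ is the family of stationary subsets of $\al$. The $\Sigma_1$ formulas over $\HH_\al$ are closed under bounded quantification. Each is equivalent to one of the form
\begin{equation}
\exists y\,\exists\langle S_i:i<\al\rangle\,(\varphi_0\text{ and every $S_i$ is stationary}),
\end{equation}
where $\varphi_0$ is $\Delta_0$ and does not mention $\mathrm{St}_\al$. To see this, guess the predicate on a transitive set and let $y$ supply clubs for its negative instances. In particular these formulas are $\Sigma^1_2$ over $V_\al$. All of this is uniform in $\al$.

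Fix a $\Sigma_1$ formula $\varphi$ that is universal for $\Sigma_1$ properties of subsets of $V_\al$, uniformly in $\al$. For $Y\subseteq V_\ka$ put
\[
B(Y)=\{\al\in R:\HH_\al\models\varphi(Y\cap V_\al)\}.
\]
Let $I$ be invariant and let $b\subseteq I$ be small. A set $X\subseteq\ka$ in $W_b$ is \emph{$I$-null over $b$} if $X\cap B(Y)=\emptyset$ for some $Y\in W_b$ such that $\varphi(Y)$ holds in the structure $\HH_\ka$ of $W_I$.

By Lemma 1(d) this notion is definable in $W_b$. The null sets form a possibly improper ideal. It contains the nonstationary sets of $W_b$, because the statement that a given club is unbounded reflects only to points of that club.

A code $c$ with $b_c\subseteq I$ is \emph{$I$-null} if $X_c$ is forced to be $I$-null over $b_c$. By the maximum principle this means that there is a $Q(b_c)$-name $\dot Y_c$ with
\begin{equation}
\Vdash_{Q(I)}\varphi(\dot Y_c)\qquad\text{and}\qquad \Vdash_{Q(b_c)}X_c\cap B(\dot Y_c)=\emptyset .
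\end{equation}
Let $I'$ be the set of $c\in I$ such that all codes in $b_c\cup\{c\}$ are $I$-null. This set is again invariant. Put $I_{\de+1}=I_\de'$, take intersections at limits, and let $\Theta$ be least with $I_{\Theta+1}=I_\Theta$. The forcing at $\ka$ is
\[
Q_\ka=Q(I_\Theta).
\]
We write $W_\de$ for $W_{I_\de}$, and $\de$-null for $I_\de$-null.

By the chain condition, the step from $I$ to $I'$ is first order definable over $(H_{\ka^+},\in,I)$. So $Q_\ka$ is the same in all inner models of ZFC that contain $H_{\ka^+}$. Also, the whole recursion is coded by a prewellordering of $I_0$. Hence $I_\Theta$ is the unique solution of a $\Sigma^2_1$ formula over $V_\ka$ which does not depend on $\ka$.

The next lemma is modelled on [JS93, Lemma 3.12].

\begin{lemma}
Let $I$ be invariant, let $a\subseteq b\subseteq I'$ be small, and let $q\in Q(b)$ with $q\res a\in H$. Let $\dot A$ be a $Q(b)$-name for a subset of $V_\ka$. Suppose $q$ forces in $Q(I)$ that $\psi(\dot A)$ holds at $\ka$. Then there are $Z\subseteq V_\ka$ in $W_a$ and a formula $\sigma$ such that:
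\begin{enumerate}
\item[(a)] $\sigma(Z)$ holds at $\ka$ in $W_I$;
\item[(b)] if $\sigma(Z\cap V_\al)$ holds at $\al\in R$, then some $q^*\le q$ in $Q(b)$ with $q^*\res a\in H$ forces that $\psi(\dot A\cap V_\al)$ holds at $\al$.
\end{enumerate}
If $\psi=\varphi$, then $\sigma$ is $\Sigma_1$ over $\HH_\al$. If $\psi$ is $\Pi^m_n$ with $m,n\ge1$, then $\sigma$ has the form $\exists h\subseteq V_\al\,\psi'$ with $\psi'$ in $\Pi^m_n$.
\end{lemma}

\begin{proof}
Choose names $\dot Y_c$ as in (3) for $c\in b$. Identify $b$ with a subset of $\ka$, so that $Q(b)\subseteq V_\ka$. Let $Z$ code $a$, $b$, $q$, $Q(b)$, $H\cap Q(a)$, the sets $b_c$, and the forcing relations for the statements $v\in\dot A$, $v\in\dot Y_c$ and their negations. Let $\sigma$ say that there is a filter $h$ on $Q(b)$ such that:
\begin{itemize}
\item $q\in h$ and $h\cap Q(a)=H\cap Q(a)$;
\item for each $c\in b$ the set $\bigcup_{p\in h}p(c)$ is unbounded;
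\item for all $v$ and all $c\in b$, some member of $h\cap Q(b_c)$ decides $v\in\dot Y_c$, and some member of $h$ decides $v\in\dot A$;
\item $\psi(\dot A^h)$ holds, and $\varphi(\dot Y_c^h)$ holds for every $c\in b$.
\end{itemize}
This has the stated complexity, since the witnesses for the formulas $\varphi(\dot Y^h_c)$ can be collected into one set. The condition $q$ forces $\sigma(Z)$, with the generic filter as witness. By Lemma 1(d) so does $q\res a$. This gives (a).

Let $h\subseteq V_\al$ witness $\sigma(Z\cap V_\al)$. For $c\in b\cap\al$ put
\[
q^*(c)=\bigcup_{p\in h}p(c)\cup\{\al\}.
\]
We verify (1) at $c$ by induction along the relation $d\in b_c$. For ordinals below $\al$ it is inherited from members of $h$. By induction $q^*\res b_c$ is a condition. It extends all members of $h\cap Q(b_c)$, so it forces $\dot Y_c\cap V_\al=\dot Y^h_c$. It therefore forces $\al\in B(\dot Y_c)$, and so $\al\notin X_c$. This is (1) for $\al$.

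Thus $q^*\le q$ is a condition, and it forces $\dot A\cap V_\al=\dot A^h$. For $c\in a\cap\al$ the first two clauses give $q^*(c)=C_c\cap(\al+1)$. Hence $q^*\res a\in H$.
\end{proof}

\begin{lemma}
\textup{(a)} If $a\subseteq b\subseteq I_{\de+1}$ are small and $X\in W_a$ is $\de$-null over $b$, then $X$ is $\de$-null over $a$. So for $X\in W_{\de+1}$ nullity does not depend on the small set. We call $X$ \emph{$\de$-positive} if it is not $\de$-null.

\textup{(b)} A set $X\subseteq R$ in $W_\de$ is stationary in $W_\de$ iff it is $\ga$-positive for some $\ga<\de$.

\textup{(c)} A code $c$ with $b_c\subseteq I_\de$ belongs to $I_\de$ iff $Q(I_\de)$ forces that $X_c$ is nonstationary.
\end{lemma}

\begin{proof}
(a) Let $\dot X$ be a $Q(a)$-name for $X$. By Lemma 1(d) there are a $Q(b)$-name $\dot Y$ and $q\in H\cap Q(b)$ such that $q$ forces $\varphi(\dot Y)$ and $\dot X\cap B(\dot Y)=\emptyset$ in $Q(I_\de)$. Apply Lemma 2 with $\psi=\varphi$.

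If $\sigma(Z\cap V_\al)$ holds at $\al$, then $q^*$ forces $\al\notin\dot X$. Since $q^*\res a\in H$, we get $\al\notin X$. As $\sigma(Z)$ is a $\Sigma_1$ statement true in $W_\de$ with $Z\in W_a$, the set $X$ is $\de$-null over $a$.

(b), (c) Suppose $X$ is nonstationary in $W_\de$. Then it is nonstationary in $W_b$ for some small $b\subseteq I_\de$, so it is $\ga$-null for all $\ga<\de$. By definition, a code with $b_c\subseteq I_\de$ lies in $I_\de$ iff it is $\ga$-null for all $\ga<\de$. Together with (a) and the existence of $C_c$, this proves (c).

Finally let $X\in W_b$ be $\ga$-null for all $\ga<\de$, where $b\subseteq I_\de$ is small. Take $q\in H\cap Q(b)$ forcing this. Let $c=(0,b,x)$, where $x$ names $X$ if $q$ is in the generic filter and $\emptyset$ otherwise. Then $c\in I_\de$, and $C_c$ avoids $X$.
\end{proof}

\begin{lemma}
$Q_\ka$ forces Full Reflection at $\ka$.
\end{lemma}

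\begin{proof}
Let $S$ and $T\subseteq R$ be stationary in $W_\Theta$. If $S\setminus R$ is stationary, then by Lemma 1(c) it is stationary in every $W_\ga$. So $T\setminus\Tr(S)$ is $\ga$-null for all $\ga<\Theta$, and $S<T$ by Lemma 3(b).

Now let $S\subseteq R$, and let $\ga_S$ be the least $\ga$ for which $S$ is $\ga$-positive. By Lemma 3(b), $S$ is stationary in $W_\ga$ iff $\ga>\ga_S$. Both stationarity and nonstationarity are $\Sigma_1$ over $\HH_\ka$. Hence $R\setminus\Tr(S)$ is $\ga$-null for $\ga>\ga_S$, and $\Tr(S)$ is $\ga$-null for $\ga\le\ga_S$.

If $\ga_S<\ga_T$, it follows that $T\setminus\Tr(S)$ is $\ga$-null for all $\ga$, so $S<T$. If $\ga_T\le\ga_S$, then $T\setminus\Tr(S)$ is $\ga_T$-positive, so $S\not<T$. Thus $S<T$ iff $\ga_S<\ga_T$. Passing to ranks, $S<T$ iff $o(S)<o(T)$.
\end{proof}

\begin{lemma}
Let $m,n\ge1$. Suppose that whenever $\psi$ is $\Pi^m_n$, $Z\subseteq V_\ka$ is in $W$, and $Q_\ka$ forces $\exists h\subseteq V_\ka\,\psi(h,Z)$, there is $\al\in R$ at which $\exists h\,\psi(h,Z\cap V_\al)$ holds. Then $Q_\ka$ forces that $\ka$ is $\Pi^m_n$-indescribable.
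\end{lemma}

\begin{proof}
Let $q$ force a $\Pi^m_n$ statement about $\dot A$. Apply Lemma 2 with $a=\emptyset$ and $I=I'=I_\Theta$. By the hypothesis $\sigma(Z)$ reflects, so some $q^*\le q$ forces that the given statement reflects.
\end{proof}

Now assume GCH in $V$. Let $P$ be the Easton support iteration which at each Mahlo $\la$ uses $Q_\la$, as defined in $V[G_\la]$, and is trivial elsewhere. For Mahlo $\la$, the forcing $P_\la\subseteq V_\la$ is $\la$-c.c., and $P_{\la+1}$ is $\la^+$-c.c.\ of size $\la^+$.

Call a condition in the part of $P$ above $\mu$ \emph{$\mu$-high} if all its coordinates are forced to be $\mu$-high. By Lemma 1(b) these conditions are dense, and directed sets of at most $\mu$ of them have lower bounds. The usual factor arguments show that $P$ preserves ZFC, cofinalities and GCH.

The stages above $\la$ do not change $V_{\la+\omega}$. So Full Reflection holds in $V[G]$ at every Mahlo cardinal of $V$, by Lemma 4. At the other regular cardinals it is vacuous.

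\medskip
We prove (i) by checking the hypothesis of Lemma 5 in $W=V[G_\ka]$. Suppose
\begin{equation}
p\Vdash_{P_\ka}\text{``$Q_\ka$ forces $\exists h\,\psi(h,\dot Z)$'',}
\end{equation}
where $\dot Z\subseteq V_\ka$ is a nice name. For all Mahlo $\al$ in some club we have $p\in P_\al=P_\ka\cap V_\al$, and $\dot Z\cap V_\al$ is a $P_\al$-name for $Z\cap V_\al$. If (4) reflects to such an $\al$, then $p$ forces that $\exists h\,\psi(h,Z\cap V_\al)$ holds at $\al$ in $V[G_{\al+1}]$, and hence in $W$. So it is enough to reflect (4) in $V$.

For $k\geq1$, members of $V_{\ka+k}$ in the extension by $P_{\ka+1}$ have names coded in $V_{\ka+k}$. Thus for $m\ge2$ the forcing relation for a $\Pi^m_n$ formula is $\Pi^m_n$ in the forcing notion. The parameter $Q_\ka$ can be eliminated by its $\Sigma^2_1$ definition. So (4) is $\Pi^m_n$ once a code of a name for $h$ is added to the parameters, and it reflects. This proves (i).

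\medskip
For the other cases we need a master condition at the critical point.

\begin{lemma}
Let $j:W\to N$ have critical point $\ka$, let $H$ be $Q_\ka$-generic over $W$, and suppose that $N$ and $W[H]$ have the same $H_{\ka^+}$. Let $b\subseteq I_\Theta$ be a closed set in $W$ such that $j\res b$ and $H\cap Q(b)$ are in $N$, and $|b|^N<j(\ka)$. Define $m_b$ on $j[b]$ by $m_b(j(c))=C_c\cup\{\ka\}$. Then $m_b\in j(Q(b))$, and $m_b\le j(p)$ for all $p\in H\cap Q(b)$.
\end{lemma}

\begin{proof}
Only requirement (1) for the ordinal $\ka$ needs proof. We argue by induction on $c$. Since $I_\Theta'=I_\Theta$, there is a name $\dot Y_c$ as in (3) for $I=I_\Theta$. The condition $m_b\res j(b_c)$ forces $j(\dot Y_c)\cap V_\ka=\dot Y_c^H$. Now $\varphi(\dot Y^H_c)$ holds at $\ka$ in $W[H]$, and hence in $N$. So this condition forces $\ka\in B(j(\dot Y_c))$, and therefore $\ka\notin X_{j(c)}$.
\end{proof}

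The generic filters in the next proof are built as in [GW96, Lemmas 4 and 5]. The proof of the second of those lemmas is due to Zapletal.

\begin{lemma}
Let $j:V\to M$ have critical point $\ka$. Suppose that $\la\ge\ka$ is regular, $\la<\ga<j(\ka)$, ${}^\la M\subseteq M$ and $P^M_\ga=P_\ga$. Suppose also that
\[
M=\{j(f)(a): f:D\to V,\ a\in A\},
\]
where $|D|=\la$, $A\in M$, and $|A|^M$ is below the first Mahlo cardinal of $M$ that is $\geq\ga$. Then $j$ lifts in $V[G]$ to $j:V[G]\to M[G^*]$, where $G^*_\ga=G_\ga$ and $M[G^*]$ is closed under $\la$-sequences.
\end{lemma}

\begin{proof}
Let $\mu=\max(\la,|A|^M)$. The forcing $P_{\la+1}$ is $\la^+$-c.c., and the rest of $P$ adds no $\la$-sequences. So every generic extension $N\subseteq V[G]$ of $M[G_\ga]$ is closed under $\la$-sequences in $V[G]$.

Suppose that a forcing in such an $N$ has a dense $\mu$-closed subset, and that its dense open sets fall into $\la^+$ families, each of which lies in $N$ and has size $\le\mu$ there. Then a descending $\la^+$-sequence, treating one family at each step, yields an $N$-generic filter below any given condition. Our families will be $\{j(f)(a):a\in A\}$, and by GCH only $\la^+$ functions $f$ are relevant in each application.

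\emph{Step 1.} Apply this to the part of $j(P_\ka)$ from $\ga$ on. This lifts $j$ to $V[G_\ka]$.

\emph{Step 2.} Let $H$ be the generic filter on $Q_\ka$. In $V[G_\ka]$ list as $f_\xi$ ($\xi<\la^+$) the functions from $D$ to maximal antichains of $Q_\ka$. Choose increasing closed sets $b_\xi\subseteq I_\Theta$ of size $\le\la$ such that all values of $f_\xi$ are subsets of $Q(b_\xi)$. We build descending $\mu$-high conditions $r_\xi\in j(Q(b_\xi))$ which clash with no $j(p)$ for $p\in H$.

At stage $\xi$ let $r$ be the greatest lower bound of the earlier conditions. It clashes with no such $j(p)$. The condition $m_{b_\xi}$ of Lemma 6 is the coordinatewise union of the $j(p)$, $p\in H\cap Q(b_\xi)$, with suprema added. So $r$ does not clash with it either. Let $r_\xi\in j(Q(b_\xi))$ be a $\mu$-high common extension of $r$ and $m_{b_\xi}$ that lies below a member of each antichain $j(f_\xi)(a)$. For $p\in H$ we have
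\[
j(p)\res j(b_\xi)=j(p\res b_\xi)\ge r_\xi,
\]
so $r_\xi$ does not clash with $j(p)$. The filter generated by the $r_\xi$ is generic, and hence contains $j[H]$. This lifts $j$ to $V[G_{\ka+1}]$.

\emph{Step 3.} If $\la>\ka$, the part of $P$ strictly between $\ka$ and $\la$ has size $\le\la$. The $\ka$-high members of its generic filter generate that filter. Their images are $\la$-high, so they have a lower bound. Build a generic filter below this bound.

\emph{Step 4.} If $\la>\ka$ is Mahlo, repeat Step 2 for $Q_\la$ and its generic filter $H$. This time $m_b$ is the greatest lower bound of $j[H\cap Q(b)]$, which exists as in Step 3.

\emph{Step 5.} The forcing above $\la$ adds no $\la$-sequences, and $|D|=\la$. So the image of its generic filter generates a generic filter.
\end{proof}

Let $\la\geq\ka$ be regular, and let $j$ be the ultrapower by a normal measure on $\ka=\la$ or by a normal fine measure on $\mathcal P_\ka(\la)$. Then $H_{\la^+}\subseteq M$, so $P^M_{\la+1}=P_{\la+1}$. Lemma 7 applies with $\ga=\la+1$ and $A$ a singleton. This proves (iv) and the preservation of measurability.

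For the Mitchell order, assume inductively that it has not decreased at any $\al<\ka$. Let $j$ come from a normal measure of rank $\xi$, so that $\ka$ has Mitchell order $\xi$ in $M$. By elementarity its order in $M[G^*]$ is at least $\xi$. The lifted embedding is again a normal ultrapower, so its measure has rank at least $\xi$. This proves (ii).

For (iii), let $j$ be an extender embedding with $V_\ga\subseteq M$ and $\ga<j(\ka)$, where $\ga=\ga_0+2$ and $\ga_0\ge\ka$. We may take $\la=\ka$, $D=V_\ka$ and $A=V_\ga$. The sets from which $P_\ga$ is defined are coded in $V_\ga$, so $P_\ga^M=P_\ga$ and Lemma 7 applies. Since $|P_\ga|\le|V_{\ga_0+1}|$, every member of $V[G]_\ga$ has a name coded in $V_\ga$. Hence $V[G]_\ga\subseteq M[G^*]$. This covers strong cardinals and $n$-strong ones for $n\ge2$. The case $n=1$ is measurability.

\medskip
In (v)--(vii) the master condition must lie in $G$ itself. Each $Q_\la$ is weakly homogeneous and ordinal definable in $V[G_\la]$. In an Easton iteration of such forcings the empty condition decides every statement with ordinal parameters [DF08]. So it is enough to find one condition which forces that a witnessing embedding $j$ lifts.

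Put $\ka_0=\ka$ and $\ka_{i+1}=j(\ka_i)$. In each of the three cases $j(P_{\ka+1})=P_{\ka_1+1}$. Since $j$ fixes $P_\ka$ pointwise, it lifts with $j(G_\ka)=G_{\ka_1}$. At coordinate $\ka_1$ we put the condition $m_{I_\Theta}$ of Lemma 6. Then $j$ lifts through $G_{\ka+1}$.

For (v), take $j:V_\ga\to V_{\ga'}$, where $\ga=\de^{+\omega}<j(\ka)$ and $\de>\ka$ is an arbitrary cardinal. The $\ka$-high members of the generic filter on the interval $(\ka,\ga)$ have $j(\ka)$-high images, and there are fewer than $j(\ka)$ of them. A lower bound for these images forces that $j$ lifts to $V[G]_\ga\to V[G]_{\ga'}$.

For (vii), proceed through the intervals $(\ka_i,\ka_{i+1}]$. The $\ka_i^+$-high members of the generic filter on this interval have $\ka_{i+1}^+$-high images, and there are at most $\ka_{i+1}^+$ of them. Put a lower bound for the images on the next interval. Since an inverse limit is taken at $\ga=\sup_i\ka_i$, these choices form one condition. It forces that $j$ lifts to coherent elementary maps $V[G]_{\ka_i}\to V[G]_{\ka_{i+1}}$. These models form an elementary chain, so the union of the maps is an elementary embedding of $V[G]_\ga$ into itself.

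For (vi), let $j$ be an $n$-huge ultrapower on a set of size $\la=\ka_n$. Use the same construction up to coordinate $\la$. It lifts $j$ to a map from $V[G_{\ka_{n-1}+1}]$ into $M[G_{\la+1}]$. Now carry out Steps 3--5 of Lemma 7 with $\mu=\la$ and with $\ka_{n-1}$ in place of $\ka$. This is possible because $\ka_{n-1}$-high conditions have $\la$-high images. The resulting target model is closed under $\la$-sequences. Theorem 1 is proved.

\section{Proof of Theorem 2}

Lemmas 1--5 assumed nothing about $W$ below $\ka$. So we may change the preparation, and we use a lottery in the sense of Hamkins [H00].

Let $\ka$ be weakly compact. Let $\bar P$ be the Easton support iteration of length $\ka$ which at each Mahlo $\al$ generically selects a small set $b$ of codes for $\al$ and forces with $Q(b)$. Then $\bar P\subseteq V_\ka$ is $\ka$-c.c.\ and keeps $\ka$ inaccessible, and the stages above $\al$ add no subsets of $V_\al$. Let $W$ be the extension by $\bar P$, and force over $W$ with $Q_\ka$. Full Reflection holds at $\ka$ by Lemma 4. It remains to check the hypothesis of Lemma 5 for $\Pi^1_1$.

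Suppose that $Q_\ka$ forces $\psi(\dot h,Z)$, where $\psi$ is $\Pi^1_1$. We may take $\dot h$ to be a $Q(b)$-name for a small $b\subseteq I_\Theta$. By downward absoluteness $Q(b)$ forces $\psi(\dot h,Z)$. Consider any $p\in\bar P$ with
\[
p\Vdash\text{``for some small $b$, $Q(b)$ forces $\exists h\,\psi(h,\dot Z)$''.}
\]
This statement does not mention $I_\Theta$, and both forcings in it have size at most $\ka$. So it is $\Sigma^1_2$ over $V_\ka$. It therefore reflects to a Mahlo $\al$ such that $p\in\bar P_\al=\bar P\cap V_\al$ and $\dot Z\cap V_\al$ names $Z\cap V_\al$.

Extend $p$ so that the lottery at $\al$ selects a witness $b$. This extension forces that $\exists h\,\psi(h,Z\cap V_\al)$ holds at $\al$ in $W$. By density, the hypothesis of Lemma 5 holds. Theorem 2 is proved.

\section{Proof of Theorem 3}

We begin with closure properties of the classes $\Pi^*_n$. The witnesses used for (c) are analogous to the divergence witnesses of Moschovakis [Mo67].

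\begin{lemma}
\textup{(a)} If $\chi$ is $\Pi_1$, then the relation ``$\chi(z,J^\xi_\al)$ for some $\xi$'' is $\Pi^*_1$. The class $\Pi^*_1$ does not grow if operators may also use a fixed $\Pi_1$ relation on $H_{\al^+}$ as a predicate.

\textup{(b)} Each $\Pi^*_n$ contains the $\Pi_1$ relations. It is closed under $\wedge$, $\vee$, $\forall$, bounded $\exists$, and substitution of total $\Sigma_1$ functions.

\textup{(c)} $\Pi^*_n\subseteq\Pi^*_{n+1}$.

\textup{(d)} If $\rho$ is $\Pi^*_n$, then ``$p\Vdash_{\mathbb P}\rho_\al(\dot z)$'' agrees with a $\Pi^*_n$ relation of $(\mathbb P,p,\dot z)$ for all $\al$-c.c.\ forcings $\mathbb P\subseteq V_\al$ that keep $\al$ inaccessible.
\end{lemma}

\begin{proof}
(a) Several operators can be run side by side on objects with different tags. Add a clause that admits a tagged copy of $z$ whenever $\chi$ holds of $z$ and the current stage. A fixed $\Pi_1$ relation can be admitted at the first step together with a flag, and the other clauses can be made to wait for the flag.

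(b) If the predicate occurs only positively in $\chi$, then $\chi$ holds at some stage iff it holds of $J_\al$. With (a) this gives the case $n=1$. The other cases follow by the usual quantifier manipulations, since $H_{\al^+}$ is closed under $\al$-sequences.

(c) It suffices to show that $z\notin J_\al$ is $\Sigma^*_2$. We claim that it holds iff there are a transitive $N\in H_{\al^+}$ containing $z$ and $V_\al$, and a set $u\subseteq N$ with $z\notin u$, such that
\[
(N,\in,V_\al,u)\models\forall x\,(\theta(x)\to x\in u)\quad\text{and}\quad J^\xi_\al\cap N=u\text{ for some }\xi.
\]
If $z\notin J_\al$, take $N\prec(H_{\al^+},\in,V_\al,J_\al)$. Conversely, $\theta$ is downward absolute, so by induction $J^\zeta_\al\cap N=u$ for all $\zeta\ge\xi$. The displayed condition is $\Pi^*_1$ by (a).

(d) Let $n=1$. Define an operator on triples $(\mathbb P,p,\dot z)$ which admits a triple if $p$ forces $\theta(\dot z)$. Here $p$ is taken to force that $\dot y$ is in the predicate if the conditions $r$ with $(\mathbb P,r,\dot y)$ in the current stage are predense below $p$. This atomic clause is bounded, so the operator is $\Pi_1$.

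By induction on $\xi$, for every generic $g$ and every name $\dot z$, the set $\dot z^g$ is in the $\xi$th stage in $V[g]$ iff some $(\mathbb P,r,\dot z)$ with $r\in g$ is in the $\xi$th stage of the new operator. So $p\Vdash\dot z\in J_\al$ is a positive bounded statement about the final stage, and (b) applies.

For the induction on $n$, note that $p\Vdash\forall y\,\neg\rho(\dot z,y)$ iff no $r\le p$ forces $\rho(\dot z,\dot y)$ for any $\dot y\in H_{\al^+}$.
\end{proof}

A $\Pi^*_n$-indescribable cardinal also reflects $\Sigma^*_{n+1}$ statements, since a code for the witness can be added to the parameter.

We can now justify the comparisons made in the introduction. The satisfaction relation of $H_{\al^+}$ is $\Pi^*_1$. Indeed, admit the true $\Pi_1$ statements together with a flag $t_1$. Once $t_k$ is present, admit $t_{k+1}$ and each statement $\forall y\,\neg\chi(y)$, with $\chi$ in $\Pi_k$, for which no instance $\chi(y)$ is present. Hence ``$\al$ is $\Pi^1_k$-indescribable for all $k$'' is a $\Pi^*_1$ statement. It holds at a $\Pi^*_1$-indescribable cardinal, and so also below it.

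In the other direction, $J_\al$ is the unique solution of a $\Sigma^2_1$ formula, uniformly in $\theta$. So $\Pi^*_n$ relations are $\Pi^2_1$, and so is $\Pi^*_n$-indescribability itself. A $\Pi^2_1$-indescribable cardinal therefore has this property and reflects it.

\begin{lemma}
The relation ``$c$ is a code for $\ka$ and $c\notin I_\Theta$'' is $\Pi^*_1$. For every $\Pi^1_n$ formula $\psi$, the relation ``$Q_\ka$ forces $\exists h\,\psi(h,Z)$'' is $\Sigma^*_{n+1}$. Both hold uniformly for inaccessible $\ka$.
\end{lemma}

\begin{proof}
Being a code is $\Delta_1$ over $(H_{\ka^+},\in,V_\ka)$, and so is the forcing relation of $Q(b)$, for small $b$, on $\Delta_0$ formulas.

Let $b\subseteq I_\de$ be small and let $\dot S$ be a $Q(b)$-name for a subset of $\ka$. For $r\in Q(b)$ let $c(\dot S,r)$ be the code $(0,b,x)$, where $x$ is the canonical name for $\dot S\cap R$ if $r$ is in the generic filter and for $\emptyset$ otherwise. By Lemmas 1(c), 1(d) and 3(c), $Q(I_\de)$ forces that $\dot S$ is stationary iff densely many $q\in Q(b)$ satisfy
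\[
q\Vdash_{Q(b)}\text{``$\dot S\setminus R$ is stationary''}\quad\text{or}\quad \forall r\le q\ \ c(\dot S,r)\notin I_\de .
\]
The first alternative is a fixed $\Pi_1$ relation, which we allow as a predicate. The quantifiers on $q$ and $r$ are bounded.

By (2) and the maximum principle, $Q(I_\de)$ forces $\varphi(\dot Y)$ iff there are a small $b\subseteq I_\de$ supporting $\dot Y$, and $Q(b)$-names $\dot y$ and $\dot S_i$, such that $Q(b)$ forces $\varphi_0$ and $Q(I_\de)$ forces every $\dot S_i$ to be stationary. So by (3), ``$c$ is $\de$-null'' is $\Sigma_1$ in $I_\de$ and the fixed predicate, by a formula independent of $\de$. Thus the sets $I_0\setminus I_\de$ are the stages of a $\Pi_1$ operator using that predicate. Lemma 8(a) gives the first assertion.

Next let $b\subseteq I_\Theta$ be small, let $q\in Q(b)$, and let $\dot y$ be a $Q(b)$-name. We show that for $\Pi^1_n$ formulas $\psi$ the relation $q\Vdash_{Q_\ka}\psi(\dot y)$ agrees on such arguments with a $\Pi^*_n$ relation.

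For $n=1$ it says that for every small $d\supseteq b$, either $d\not\subseteq I_\Theta$ or $q\Vdash_{Q(d)}\psi(\dot y)$. For $\psi=\forall x\,\neg\psi'$ with $\psi'$ in $\Pi^1_{n-1}$, it says that for every small $d\supseteq b$, every $r\le q$ in $Q(d)$ and every $Q(d)$-name $\dot x$, either $d\not\subseteq I_\Theta$ or $r\nVdash_{Q_\ka}\psi'(\dot x,\dot y)$. Lemma 8 applies in both cases.

Finally, $Q_\ka$ forces $\exists h\,\psi(h,Z)$ iff there are a small $b\subseteq I_\Theta$ and a $Q(b)$-name $\dot h$ such that $Q_\ka$ forces $\psi(\dot h,Z)$. The clause $b\subseteq I_\Theta$ is $\Sigma^*_2$ by Lemma 8(c).
\end{proof}

By Lemmas 9 and 8(d), statement (4) is $\Sigma^*_{n+1}$ when $\psi$ is $\Pi^1_n$. If $\ka$ is $\Pi^*_n$-indescribable, then (4) reflects to Mahlo cardinals in any given club. As explained after (4), this proves Theorem 3(a).

\medskip
We turn to the lower bound. The plan is to show that Full Reflection carries out the inductive definitions of $L$ along the orders of stationary sets, using $\omega$ orders for each step.

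Fix an operator and interpret it in $L$. We may assume that it produces only subsets of $\al$. To arrange this, replace each member of $H_{\al^+}$ by all subsets of $\al$ that code it. Admit a code for $z$ if $\theta(z)$ holds in every transitive $N\in H_{\al^+}$ which contains $z$, $V_\al$ and a code for each of its own members, the predicate on $N$ being read off from these codes. This is a $\Pi_1$ operator whose stages code the original ones.

From now on $J^\xi_\al$ and $J_\al$ are computed in $L$. For any $X\subseteq\mathcal P(\al)\cap L$, constructible or not, we put
\[
\Gamma_\al(X)=\{z\in\mathcal P(\al)\cap L:(L_{(\al^+)^L},\in,L_\al,X)\models\theta(z)\}.
\]

Let $F$ be the class of inaccessibles at which Full Reflection holds, and let $\la\in F$. For stationary $S\subseteq F\cap\la$ let $\|S\|$ be its rank in $<$ among the stationary subsets of $F\cap\la$. Let $\hgt(\la)$ be the height of this order, and put $\|S\|=\infty$ for nonstationary $S$. By Full Reflection, for stationary $S,T\subseteq F\cap\la$ we have $S<T$ iff $\|S\|<\|T\|$.

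Call a stationary $T\subseteq F\cap\la$ \emph{pure} if all its stationary subsets have rank $\|T\|$. For any stationary $T\subseteq F\cap \la$, the set $T\setminus\Tr(T)$ is stationary, and it is pure of rank $\|T\|$.

For $\de<\hgt(\la)$, say that a property holds for \emph{$\de$-almost all} $\be$ if it holds almost everywhere on every pure set of rank $\de$. This defines a proper normal filter. A set \emph{meets level $\de$} if it is positive for this filter. For $S\subseteq F\cap\la$, the rank $\|S\|$ is the least level that $S$ meets, and
\begin{equation}
\text{for $\de$-almost all $\be$:}\qquad \be\in\Tr(S)\iff\|S\|<\de .
\end{equation}
Indeed, if $T$ is pure of rank $\de$ and $T\cap\Tr(S)$ is stationary, then $S<T\cap\Tr(S)$, so $\|S\|<\de$.

Write $\Tr_F(S)=F\cap\Tr(S)$. By (5), $\Tr_F(S)$ has rank $\|S\|+1$ if this is below $\hgt(\la)$, and it is nonstationary otherwise.

By recursion on $\la\in F$ define, for constructible $z\subseteq\la$ and $\de\le\hgt(\la)$,
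\begin{gather*}
S_z=\{\be\in F\cap\la: z\cap\be\in\Gamma_\be(K_\be)\},\\
K^\de_\la=\{z:\|S_z\|+\omega\le\de\},\qquad K_\la=K_\la^{\hgt(\la)}.
\end{gather*}
Note that $S_{z\cap\be}=S_z\cap\be$ and $K^{\de+1}_\la=K^\de_\la$. Also
\begin{equation}
z\in K_\la\iff \Tr_F^k(S_z)\text{ is stationary for every }k<\omega.
\end{equation}
The right side is $\Pi^1_1$ over $V_\la$, uniformly in $\la$.

\begin{lemma}
Let $\la\in F$ and $\de<\hgt(\la)$. Let $\eta$ be a limit ordinal with $\la<\eta<\la^+$, and let $\langle N_\be:\be<\la\rangle$ be a continuous increasing chain of sets of size $<\la$ with union $L_\eta$. Then for $\de$-almost all $\be$, the set $N_\be$ is an elementary substructure of $(L_\eta,\in,L_\la,K^\de_\la\cap L_\eta)$ and collapses to a structure $(L_{\bar\eta},\in,L_\be,K_\be\cap L_{\bar\eta})$. The collapse sends each $z\subseteq\la$ in $N_\be$ to $z\cap\be$.
\end{lemma}

\begin{proof}
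By condensation, everything except the claim about the predicate holds on a club. Fix a constructible $z\subseteq\la$. Apply (6) at $\be$, and (5) to each set $\Tr_F^k(S_z)$. For $\de$-almost all $\be$ we get that $z\cap\be\in K_\be$ iff $\|S_z\|+k<\de$ for all $k$, that is, iff $z\in K^\de_\la$. Now take a diagonal intersection over the sets $z\in L_\eta$.
\end{proof}

A \emph{model for $z$ at $\la$} is a relation $E$ on $\la$ such that $(\la,E)$ is isomorphic to some $(L_\eta,\in)$ which contains $z$ and satisfies $\mathrm{ZF}^-$ together with ``$\la$ is the largest cardinal''. It \emph{refutes $z$ over $X$} if $(L_\eta,\in,L_\la,X\cap L_\eta)\models\neg\theta(z)$.

Here $\eta\le(\la^+)^L$, and $\theta$ is $\Pi_1$. So $z\notin\Gamma_\la(X)$ iff some model refutes $z$ over $X$, and in that case a constructible one does. If $E$ is a model for $z$ at $\la$, then by Lemma 10, for $\de$-almost all $\be$, the relation $E\cap\be^2$ is a model for $z\cap\be$ at $\be$, and
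\begin{equation}
E\cap\be^2\text{ refutes $z\cap\be$ over }K_\be\iff E\text{ refutes $z$ over }K^\de_\la .
\end{equation}

Part (b) of the next lemma uses the coherence of least witnesses, a method of Magidor [M82] and of [JS93, Section 2].

\begin{lemma}
Let $\la\in F$, let $\de<\hgt(\la)$, and let $z\subseteq\la$ be constructible.
\begin{enumerate}
\item[(a)] If $S_z$ meets level $\de$, then $z\in\Gamma_\la(K^\de_\la)$.
\item[(b)] If $z\in\Gamma_\la(K^\de_\la)$ and $\de+1<\hgt(\la)$, then $\|S_z\|\le\de+1$.
\end{enumerate}
Consequently $K^{\omega\xi}_\la=J^\xi_\la$ whenever $\omega\xi\le\hgt(\la)$, and $K_\la\subseteq J_\la$ for all $\la\in F$.
\end{lemma}

\begin{proof}
Part (a) is immediate from (7).

For (b), choose pure sets $S$ and $T$ of ranks $\de$ and $\de+1$. Suppose that $T\cap S_z$ is nonstationary. For $\be\in F\cap\la$ outside $S_z$, let $E_\be$ be the $<_L$-least model refuting $z\cap\be$ over $K_\be$. We claim that for almost all $\be\in T$,
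\begin{equation}
\text{$E_\al$ is defined and equals $E_\be\cap\al^2$ for almost all $\al\in S\cap\be$.}
\end{equation}

For almost all $\be\in T$, the model $E_\be$ is defined, $S\cap\be$ is stationary, and $\Tr_F(S)\cap\be$ is nonstationary. The last two facts follow from (5). Fix such a $\be$. Since $\be\in F$, we get $\hgt(\be)=\ga+1$, where $\ga$ is the rank of $S\cap\be$ at $\be$. So $S\cap\be$ is pure, and $K_\be=K^\ga_\be$.

Take $\nu<(\be^+)^L$ with $E_\be\in L_\nu\prec L_{(\be^+)^L}$ and $z\cap\be\in L_\nu$. The structure $(L_\nu,\in,L_\be,K_\be\cap L_\nu)$ satisfies that $E_\be$ is the $<_L$-least refuting model. Apply Lemma 10 at $\be$ and $\ga$. For almost all $\al\in S\cap\be$, some structure $(L_{\bar\nu},\in,L_\al,K_\al\cap L_{\bar\nu})$ satisfies the same about $E_\be\cap\al^2$ and $z\cap\al$. It is correct about this, because $L_{\bar\nu}$ is a model of $\mathrm{ZF}^-$ and an initial segment of $<_L$. This proves (8).

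Any two stationary subsets of $S$ have rank $\de$, so both reflect at almost all $\be\in T$. It follows from (8) that $E_\al$ is defined for almost all $\al\in S$. It also follows that each pair of ordinals belongs to $E_\al$ either for almost all $\al\in S$ or for almost none. By a diagonal intersection there is $E\subseteq\la^2$ with $E_\al=E\cap\al^2$ for almost all $\al\in S$.

We check that $E$ is a model for $z$. It is well founded, and $(\al,E_\al)\prec(\la,E)$ for almost all $\al\in S$. So $(\la,E)$ is isomorphic to some $L_\eta\models\mathrm{ZF}^-$ with a largest cardinal. That cardinal collapses to $\al$ for stationarily many $\al$, so it is $\la$. By Fodor's lemma a single ordinal represents $z\cap\al$ in $E_\al$ for stationarily many $\al$. This ordinal represents $z$ in $E$.

Now (7) shows that $E$ refutes $z$ over $K^\de_\la$, contrary to the hypothesis. So $T\cap S_z$ is stationary, and (b) is proved.

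For the last assertion, note that $K^{\omega\xi}_\la=\{z:\|S_z\|<\omega\xi\}$. This is empty for $\xi=0$ and continuous in $\xi$. Also $K^{\omega\xi+k}_\la=K^{\omega\xi}_\la$ for $k<\omega$. So if $\omega(\xi+1)\le\hgt(\la)$, then (a) and (b) give
\[
K_\la^{\omega(\xi+1)}=K_\la^{\omega\xi}\cup\Gamma_\la(K_\la^{\omega\xi}).\qedhere
\]
\end{proof}

\begin{lemma}
If $\la\in F$ and $F\cap\la$ is a $\Pi^1_1$-indescribable subset of $\la$, then $K_\la=J_\la$.
\end{lemma}

\begin{proof}
We first prove a boundedness property. Let $\mathcal S$ be a family of stationary subsets of $F\cap\la$ that is $\Sigma^1_1$ over $V_\la$ in a parameter. The statement that all its members are stationary is $\Pi^1_1$. So it reflects to all points of a stationary set $T\subseteq F\cap\la$. For $S\in\mathcal S$, the statement $S\in\mathcal S$ reflects on a club. Hence $S<T$. So all ranks in $\mathcal S$ are below $\|T\|<\hgt(\la)$. In particular $\hgt(\la)$ is a limit ordinal of cofinality $>\la$.

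By Lemma 11 it suffices to show that $\Gamma_\la(K_\la)\subseteq K_\la$. Let $z\in\Gamma_\la(K_\la)$. We shall find $\de^*<\hgt(\la)$ with $z\in\Gamma_\la(K^{\de^*}_\la)$. Lemma 11(b) then gives $z\in K_\la$.

Let $\Omega$ be the set of heights $\eta$ of models for $z$ at $\la$. Call $\eta\in\Omega$ \emph{good at $\de$} if the models of height $\eta$ do not refute $z$ over $K^\de_\la$. Goodness at $\de$ passes to smaller members of $\Omega$. Every $\eta\in\Omega$ is good at $\hgt(\la)$. Since $|L_\eta|=\la$, it is good at some smaller ordinal too. Let $\de_\eta$ be the least one. The map $\eta\mapsto\de_\eta$ is nondecreasing.

For a model $E$ of height $\eta$, let $T_E$ be the set of $\be\in F\cap\la$ such that $E\cap\be^2$ is a model for $z\cap\be$ which does not refute it over $K_\be$. By (7), $\|T_E\|=\de_\eta$. The sets $T_E$ form a $\Sigma^1_1$ family, so
\[
\de^*=\sup_{\eta\in\Omega}\de_\eta<\hgt(\la).
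\]

If $\de_\eta$ is eventually constant, then every $\eta$ is good at $\de^*$. Otherwise $\Omega$ has no largest element. Then $(\la^+)^L=\la^+$, the set $\Omega$ is cofinal in $\la^+$, and $\de^*$ has cofinality $\la^+$. Given $\eta$, for all large enough $\eta'\in\Omega$ we have
\[
K^{\de^*}_\la\cap L_\eta=K^{\de_{\eta'}}_\la\cap L_\eta,
\]
and $\eta$ is good at $\de_{\eta'}$. So again every $\eta$ is good at $\de^*$. Thus $z\in\Gamma_\la(K^{\de^*}_\la)$.
\end{proof}

We can now prove Theorem 3(b). First note that Full Reflection at an inaccessible $\la$ is a $\Pi^1_2$ statement. It is equivalent to the conjunction of two assertions:
\begin{itemize}
\item if $S\subseteq\Sing(\la)$ is stationary, then $\Reg(\la)\setminus\Tr(S)$ is nonstationary;
\item if $S,T,U\subseteq\Reg(\la)$ are stationary and $U<T$, then $U<S$ or $S<T$.
\end{itemize}
The axiom clearly implies both. Conversely, if $0\le o(S)<o(T)$, choose $U<T$ with $o(U)\ge o(S)$. Then $U\not<S$, so $S<T$.

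Let $\rho$ be $\Pi^*_n$ and let $\rho_\ka(A)$ hold in $L$. By Lemma 8 and the coding above, for a suitable operator we can write $\rho_\al(A)$ in $L$ as
\[
\forall y_1\,\exists y_2\cdots\mathsf Q y_{n-1}\ \ w(A,y_1,\dots,y_{n-1})\in J_\al,
\]
with $\notin$ in place of $\in$ when $n$ is even. Here the $y_i$ range over constructible subsets of $\al$, and $w$ is a code for a tagged tuple of its arguments, uniformly first order definable from them.

Let $\rho^\sharp$ be obtained by replacing $J_\al$ with $K_\al$. Constructibility of a subset of $\al$ is $\Sigma^1_1$, so by (6) the statement $\rho^\sharp$ is $\Pi^1_n$ over $V_\al$.

Under the hypotheses of Theorem 3(b), $\ka\in F$ and $F\cap\ka$ is $\Pi^1_1$-indescribable. For $n=1$ this is immediate. For $n\ge2$ it follows by reflecting the axiom. So $\rho^\sharp(A)$ holds at $\ka$, by Lemma 12.

If $n=1$, reflect $\rho^\sharp(A)$ to some $\al\in F$. Since $K_\al\subseteq J_\al$, we get $\rho_\al(A\cap V_\al)$ in $L$. If $n\ge2$, reflect $\rho^\sharp(A)$ together with the hypothesis of Lemma 12, which is $\Pi^1_2$. At the resulting $\al$ we have $K_\al=J_\al$, and again $\rho_\al(A\cap V_\al)$ holds in $L$. Theorem 3 is proved.

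\medskip
It remains to see that GCH costs nothing in the table of Section 1. For $\Pi^m_n$-indescribability, pass to $L$. Now let $\ka$ be $\Pi^*_n$-indescribable. Lemmas 4, 5, 8 and 9 do not use GCH. So $P_{\ka+1}$ forces that $\ka$ is $\Pi^1_n$-indescribable and that Full Reflection holds at all inaccessibles $\le\ka$. By Theorem 3(b), $\ka$ is $\Pi^*_n$-indescribable in $L$, where Theorems 1 and 3(a) apply.

\begin{thebibliography}{GW96}

\bibitem[C10]{C10} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[DF08]{DF08} N. Dobrinen and S.-D. Friedman, \emph{Homogeneous iteration and measure one covering relative to HOD}, Arch. Math. Logic 47 (2008), 711--718.

\bibitem[GW96]{GW96} M. Gitik and J. Witzany, \emph{Consistency strength of the axiom of full reflection at large cardinals}, Israel J. Math. 93 (1996); arXiv:math/9404205.

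\bibitem[H00]{H00} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic 101 (2000), 103--146.

\bibitem[J84]{J84} T. Jech, \emph{Stationary subsets of inaccessible cardinals}, Contemp. Math. 31 (1984), 115--142.

\bibitem[JS93]{JS93} T. Jech and S. Shelah, \emph{Full reflection of stationary sets at regular cardinals}, Amer. J. Math. 115 (1993); arXiv:math/9204218.

\bibitem[JW94]{JW94} T. Jech and J. Witzany, \emph{Full reflection at a measurable cardinal}, J. Symbolic Logic 59 (1994); arXiv:math/9302202.

\bibitem[M82]{M82} M. Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic 47 (1982), 755--771.

\bibitem[Mo67]{Mo67} Y. N. Moschovakis, \emph{Hyperanalytic predicates}, Trans. Amer. Math. Soc. 129 (1967), 249--282.

\bibitem[RA74]{RA74} W. Richter and P. Aczel, \emph{Inductive definitions and reflecting properties of admissible ordinals}, Generalized Recursion Theory, North-Holland, 1974, 301--381.

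\end{thebibliography}

\end{document}
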